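# Realizability, parametricity and typability at positive types: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pistone (LMCS, 2019) states that, at positive types of System F, a closed normal term is realizable iff it is invariant under logical relations, iff it is dinatural, iff it is typable. He also states that closed realizers of every type are invariant. We show that both statements are false as printed, and we give short, self-contained proofs of corrected versions. The main observation is that the dinaturality equation, suitably extended to open terms, satisfies the typing rules for normal forms as equivalences.

## 1. Introduction

### Previous results

Closed realizers are typable, up to conversion, in the following cases:

- simple types (Hindley [H]);
- positive types, for βη-stable sets (Labib-Sami, see [FN]);
- positive types without vacuous quantifiers, for saturated sets (Farkh and Nour [FN]).

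The proof in [FN] is the shortest I know for positive types. It uses subject reduction, strong normalization and inversion of typing derivations.

Typable terms are invariant by Reynolds' abstraction theorem [R], and simply typable terms are dinatural [GSS]. For simple types and βη, Pistone [P17] proved that realizable implies invariant, invariant implies dinatural, and dinatural implies typable.

The paper [P19] works with general closure operators and has two main statements: the *invariance theorem* (Theorem 5.21) and the *equivalence theorem* (Theorem 7.1). Its proof of the latter reduces positive types to simple types, develops closed relations through product topologies, and imports "dinatural implies typable" from [P17].

### What is new

**A short proof** (§3). One induction on types shows that realizers are invariant and dinatural. One comparison of head variables shows that dinatural normal terms are typable. From the λ-calculus we use only the Church–Rosser theorem. We need no subject reduction, normalization theorem, inversion of derivations, abstraction theorem or reduction to simple types, and no result of [P17] or [P19].

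**Corrections** (§4). Neither statement can be proved at its literal strength, because both are false.

- Each part of the equivalence theorem asserts twelve implications between four conditions. We prove seven as printed, with three hypotheses removed, and refute the other five. All twelve hold after two repairs: a quantifier must *bind* its indeterminate in the dinaturality equation, and the operator must act on all λ-terms. The second repair excludes no concrete operator of [P19] that meets the theorem's hypotheses.
- We prove the invariance theorem for positive types and operators on all terms that are finer than βη. It fails at non-positive types even for β-stable and βη-stable sets. For general operators it fails even at simple types.

To my knowledge, the resulting characterization of typability by a single equation at all positive types is also new.

## 2. Definitions and statements

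Let Λ be the set of untyped λ-terms, let $I=\lambda x.x$, and let γ be β or βη. By Church–Rosser:

- $xP_1\dots P_n=_\gamma yQ_1\dots Q_m$ iff $x=y$, $n=m$ and $P_i=_\gamma Q_i$ for all $i$;
- no abstraction is β-equal to a term $xP_1\dots P_n$;
- γ-equal γ-normal terms are identical.

**Types.** The symbol ⊢ denotes typing in Curry-style System F, with types taken up to renaming of bound variables. *Positive* types σ, τ and *negative* types ρ are given by
$$\sigma::=X\mid\rho\to\sigma\mid\forall X\sigma,\qquad \rho::=\sigma_1\to\dots\to\sigma_k\to X\quad(k\ge0).$$
For any type σ, let $\sigma^\circ$ be σ with its vacuous quantifiers erased. Call σ *proper* if $\sigma^\circ=\sigma$.

**Realizability** (as in [P19]). Fix $L\subseteq\Lambda$ and put
$$s\to t=\{P\in L: PQ\in t\text{ for all }Q\in s\}.$$
An *operator* on $L$ is a closure operator $C$ on subsets of $L$ whose closed sets are stable under →. Write $P'\preceq P$ for $P'\in C(\{P\})$. The following conditions appear in [P19], with terms ranging over $L$.

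- **(K)** For closed $s,t$: if $M[P/x]\in t$ for all $P\in s$, then $\lambda x.M\in s\to t$.
- **(R)** Either $L=\Lambda$, or there is an operator $C'$ on $L$ such that each $C'(s)$ contains $C(s)$ and all variables.
- **(SU)** $C(s)=\bigcup_{P\in s}C(\{P\})$ for nonempty $s$.
- **(SA)** If $P'\preceq P$ and $PQ\in L$, then $P'Q\preceq PQ$.
- **(SS)** If $P'\preceq P$ and $P\theta\in L$ for a substitution θ, then $P'\theta\preceq P\theta$.

An operator is *adequate* if it satisfies (K) and (R). Condition (R) puts every variable in $L\to\dots\to L$, so it implies

- **(V)** $xN_1\dots N_n\in L$ whenever $N_1,\dots,N_n\in L$.

Closure under $=_\gamma$ is an operator on Λ satisfying all these conditions; we call it γ too. Write $C\le\gamma$ if $C(s)$ is always contained in the γ-closure of $s$. In that case $C(\emptyset)=\emptyset$, and $s\cap L$ is $C$-closed whenever $s$ is γ-closed.

For a map ν from type variables to closed sets, and for arbitrary types, put
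$$|X|_\nu=\nu(X),\qquad|\sigma\to\tau|_\nu=|\sigma|_\nu\to|\tau|_\nu,\qquad|\forall X\tau|_\nu=\bigcap_{s\text{ closed}}|\tau|_{\nu[X\mapsto s]}.$$
The *$C$-realizers* of σ form the closed set $\|\sigma\|^C=\bigcap_\nu|\sigma|_\nu$. Clearly $|\sigma^\circ|_\nu=|\sigma|_\nu$.

**Invariance** (as in [P19, 5.5–5.14]; we need it only when $L=\Lambda$ and $C(\emptyset)=\emptyset$). A *closed relation* consists of closed sets $s_1,s_2$ and a set $r\subseteq s_1\times s_2$ that is downward closed under ⪯ in each coordinate. An *assignment* $\mathcal R$ gives each $X$ a closed relation $\langle X\rangle_{\mathcal R}\subseteq\nu_1(X)\times\nu_2(X)$. It extends to all types:

- $\langle\sigma\to\tau\rangle_{\mathcal R}$ consists of the pairs $(P_1,P_2)\in|\sigma\to\tau|_{\nu_1}\times|\sigma\to\tau|_{\nu_2}$ such that $(P_1Q_1,P_2Q_2)\in\langle\tau\rangle_{\mathcal R}$ for all $(Q_1,Q_2)\in\langle\sigma\rangle_{\mathcal R}$;
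- $\langle\forall X\tau\rangle_{\mathcal R}$ is the intersection of the $\langle\tau\rangle_{\mathcal R'}$ over all $\mathcal R'$ that agree with $\mathcal R$ outside $X$.

Thus $\langle\sigma\rangle_{\mathcal R}\subseteq|\sigma|_{\nu_1}\times|\sigma|_{\nu_2}$. Call $\langle\sigma\rangle_{\mathcal R}$ *full* when equality holds. Directly from the definition:
$$\text{if }\langle\tau\rangle_{\mathcal R}\text{ is full, then so is }\langle\sigma\to\tau\rangle_{\mathcal R}.\tag{1}$$
A term $M$ is *$C$-invariant* at σ if $(M,M)\in\langle\sigma\rangle_{\mathcal R}$ for all $\mathcal R$. Such a term is in particular a $C$-realizer of σ.

**Dinaturality.** Adjoin new variables, which do not occur in terms of Λ: an indeterminate $f_X$ for each type variable $X$, and one more variable $q$. Define
$$\begin{aligned}
H_X&=\lambda u.f_Xu,&K_X&=I,\\
H_{\sigma\to\tau}&=\lambda ux.H_\tau(u(K_\sigma x)),&K_{\sigma\to\tau}&=\lambda ux.K_\tau(u(H_\sigma x)),\\
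H_{\forall X\tau}&=\lambda u.\,q(\lambda f_X.H_\tau u),&K_{\forall X\tau}&=\lambda u.\,q(\lambda f_X.K_\tau u).
\end{aligned}$$
Note that $f_X$ is free in $H_\sigma$ or $K_\sigma$ only if $X$ is free in σ. A closed term $M$ is *γ-dinatural* at σ if $H_\sigma M=_\gamma K_\sigma M$.

The first two lines are those of [P19]. Its quantifier clauses are instead $H_\tau[I/f_X]$ and $K_\tau[I/f_X]$; call the resulting property *weak dinaturality*. Substituting $\lambda g.gI$ for $q$ turns our terms into those of [P19], up to β. Hence **dinaturality implies weak dinaturality**. At a type $\forall X_1\dots\forall X_n\tau$ with τ simple, our equation is equivalent to Pistone's equation at τ, which is the one used in his Example 6.10.

**Theorem 1 (invariance).** *Let $C\le\beta\eta$ be an operator on Λ satisfying (SU) and (SS). Every closed $C$-realizer of a positive type σ is $C$-invariant at σ.*

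**Theorem 2 (equivalence).** *Let $C\le\gamma$ be an adequate operator on $L$, let σ be positive, and let $M$ be closed and γ-normal. Consider the conditions:*

- *(a) $M\in\|\sigma\|^C$;*
- *(b) $M$ is γ-invariant at σ;*
- *(c) $M$ is γ-dinatural at σ;*
- *(d) $\vdash M:\sigma^\circ$.*

*Then (a) ⇒ (b) ⇔ (c) ⇔ (d). If $L=\Lambda$, all four are equivalent. For γ = βη, condition (d) is also equivalent to*

- *(d′) $\vdash M':\sigma$ for some $M'\to_\eta^*M$.*

The printed Theorem 5.21 claims the conclusion of Theorem 1 for all types and all adequate operators with (SU), (SA) and (SS).

The printed Theorem 7.1 adds (SU), (SA) and (SS) to the hypotheses of Theorem 2. It claims, for every $L$, that (a), (b), weak dinaturality and typability are equivalent. In its part (i), γ = βη and typability means (d′). In its part (ii), γ = β, σ is proper and typability means (d).

## 3. Proofs

### 3.1 One induction on types

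Assign a negative type to each variable of Λ, so that every negative type has infinitely many variables. We write $x:\rho$ for this assignment. Call $X$ *fresh for $P$* if it is not free in the type of any free variable of $P$.

A family of sets $G(\sigma)\subseteq\Lambda$, indexed by the positive types, is *admissible* if it obeys three rules.

- **(var)** For $x:\tau_1\to\dots\to\tau_k\to X$: if $N_i\in G(\tau_i)$ for all $i$, then $xN_1\dots N_k\in G(X)$.
- **(→)** For $x:\rho$ not free in $P$: if $Px\in G(\tau)$, then $P\in G(\rho\to\tau)$.
- **(∀)** For $X$ fresh for $P$: if $P\in G(\tau)$, then $P\in G(\forall X\tau)$.

These are the usual rules for long normal forms (compare LJ⁺ in [DJ]). The next lemma is the term-model argument of [H, FN], with typability replaced by an arbitrary admissible family.

**Lemma 3.** *Let $C$ be an operator on $L$, and assume (V). If $G$ is admissible and every $G(X)\cap L$ is closed, then $\|\sigma\|^C\subseteq G(\sigma)$ for all positive σ.*

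*Proof.* Put $\nu(X)=G(X)\cap L$. We show, by simultaneous induction on the size of the type, that $|\sigma|_\nu\subseteq G(\sigma)$ and that $x\in|\rho|_\nu$ whenever $x:\rho$.

Let $x:\tau_1\to\dots\to\tau_k\to X$ and $N_i\in|\tau_i|_\nu$. By induction $N_i\in G(\tau_i)$, so $xN_1\dots N_k\in G(X)$. By (V), every $xN_1\dots N_j$ lies in $L$. This proves the second claim.

The first claim is immediate for a type variable. If $P\in|\rho\to\tau|_\nu$, pick $x:\rho$ not free in $P$. Then $Px\in|\tau|_\nu\subseteq G(\tau)$, and (→) applies. If $P\in|\forall X\tau|_\nu$, rename $X$ to be fresh for $P$. Then $P\in|\tau|_\nu\subseteq G(\tau)$, and (∀) applies. ∎

### 3.2 Proof of Theorem 1

We relate open terms through their substitution instances, as in [P19], but we constrain only the variables that conversion cannot erase.

Let $E(P)$ be the set of variables that are free in every term βη-equal to $P$. Clearly $E(Px)\subseteq E(P)\cup\{x\}$. By Church–Rosser, $E(xN_1\dots N_k)$ contains $x$ and every $E(N_i)$.

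Let $\mathcal R$ be an assignment and $\theta_1,\theta_2$ substitutions. Say that $(\mathcal R,\theta_1,\theta_2)$ *suits* $P$ if $(y\theta_1,y\theta_2)\in\langle\rho\rangle_{\mathcal R}$ for every $y:\rho$ in $E(P)$. Put
$$G(\sigma)=\{P:\ (P\theta_1,P\theta_2)\in\langle\sigma\rangle_{\mathcal R}\text{ whenever }(\mathcal R,\theta_1,\theta_2)\text{ suits }P\}.$$
A closed term in $G(\sigma)$ is invariant, so it suffices to check the hypotheses of Lemma 3.

*Closedness.* Let $P'\preceq P\in G(X)$. Then $E(P')=E(P)$ because $C\le\beta\eta$, and $P'\theta_i\preceq P\theta_i$ by (SS). So $P'\in G(X)$. By (SU), $G(X)$ is closed.

*(var).* A triple that suits $xN_1\dots N_k$ suits each $N_i$ and relates $x\theta_1$ to $x\theta_2$. Now use the definition of the relation at arrow types.

*(∀).* If $X$ is fresh for $P$, a triple that suits $P$ still does so after $\mathcal R$ is changed at $X$.

*(→).* Let $Px\in G(\tau)$, with $x:\rho$ not free in $P$, and let $(\mathcal R,\theta_1,\theta_2)$ suit $P$. Given $(Q_1,Q_2)\in\langle\rho\rangle_{\mathcal R}$, redefine $x\theta_i=Q_i$. The new triple suits $Px$, so
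$$((P\theta_1)Q_1,(P\theta_2)Q_2)\in\langle\tau\rangle_{\mathcal R}.\tag{2}$$
It remains to see that $P\theta_i\in|\rho\to\tau|_{\nu_i}$. Let $\mathcal R_i$ assign to each $X$ the full relation on $\nu_i(X)\times\nu_i(X)$. By (1), $\mathcal R_i$ gives a full relation at every negative type. Hence $(\mathcal R_i,\theta_i,\theta_i)$ suits $P$, and (2) applies to this triple with any $Q_1=Q_2=Q\in|\rho|_{\nu_i}$. This gives $(P\theta_i)Q\in|\tau|_{\nu_i}$. ∎

### 3.3 The dinaturality equation checks types

For $P\in\Lambda$, let $P^H$ be the result of substituting $H_\rho x$ for each free variable $x:\rho$. Define $P^K$ likewise, and put
$$D(\sigma)=\{P\in\Lambda:\ H_\sigma P^K=_\gamma K_\sigma P^H\}.$$
This set is γ-closed, and its closed terms are the terms γ-dinatural at σ. For $\rho=\tau_1\to\dots\to\tau_k\to X$, unfolding the definitions gives
$$\begin{aligned}H_\rho xS_1\dots S_k&=_\beta f_X\big(x(K_{\tau_1}S_1)\dots(K_{\tau_k}S_k)\big),\\ K_\rho xS_1\dots S_k&=_\beta x(H_{\tau_1}S_1)\dots(H_{\tau_k}S_k).\end{aligned}\tag{3}$$

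**Lemma 4.** *For the family $D$, the rules (var), (→) and (∀) hold as equivalences.*

*Proof.* Up to β, the equations expressing the three conclusions are, respectively,
$$\begin{aligned}
f_X\big(x(H_{\tau_1}N_1^K)\dots(H_{\tau_k}N_k^K)\big)&=_\gamma f_X\big(x(K_{\tau_1}N_1^H)\dots(K_{\tau_k}N_k^H)\big),\\
\lambda x.\,H_\tau\,(Px)^K&=_\gamma\lambda x.\,K_\tau\,(Px)^H,\\
q(\lambda f_X.H_\tau P^K)&=_\gamma q(\lambda f_X.K_\tau P^H).
\end{aligned}$$
The side conditions ensure that $\lambda x$ and $\lambda f_X$ capture nothing in $P^K$ or $P^H$. Cancelling the common context in each equation gives exactly the premises. ∎

**Lemma 5.** *Every γ-normal $P\in D(X)$ has the form $xN_1\dots N_k$ with $x:\tau_1\to\dots\to\tau_k\to X$.*

*Proof.* Write $P=\lambda y_1\dots y_m.\,xN_1\dots N_n$ and $P^H=\lambda\vec y.\,x'N_1'\dots N_n'$, where primes denote the substitution defining $P^H$. The hypothesis is
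$$f_XP^K=_\gamma P^H.$$
Applying both sides to $\vec y$ and comparing heads shows that $x$ is not among the $y_j$. So $x'=H_\rho x$, where $x:\rho=\tau_1\to\dots\to\tau_k\to Y$.

Now apply both sides to $\vec y$ and to $k$ further variables. The left side is $f_X$ with $1+m+k$ arguments. By (3), the right side is β-equal to $f_Y$ with $1+n$ arguments. Hence $Y=X$ and $n=m+k$.

If γ = β, then $P^H$ cannot be an abstraction. So $m=0$, and we are done.

If γ = βη, compare the first arguments of $f_X$:
$$P^K=_{\beta\eta}x(K_{\tau_1}N_1')\dots(K_{\tau_k}N_k').$$
Substitute $I$ for every free indeterminate and $\lambda g.gI$ for $q$. By induction on σ, this makes every $H_\sigma$ and $K_\sigma$ βη-equal to $I$. We obtain $P=_{\beta\eta}xN_1\dots N_k$. Both sides are normal, so they are identical. ∎

**Lemma 6.** *Let $P\in D(\sigma)$ be γ-normal.*

1. *If $P=xN_1\dots N_n$, then $x:\tau_1\to\dots\to\tau_n\to\rho$, where $N_i\in D(\tau_i)$ for all $i$ and $\rho^\circ=\sigma^\circ$.*
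2. *$\Gamma\vdash P:\sigma^\circ$, where Γ declares each free variable $y:\rho$ of $P$ with type $\rho^\circ$.*

*Proof.* We use Lemma 4 throughout.

(1) Use induction on the size of σ plus the size of the type of $x$.

- If $\sigma=X$, use Lemma 5 and the converse of (var).
- If $\sigma=\forall X\tau$, take $X$ fresh for $P$. Then $P\in D(\tau)$, and induction gives the claim with $\rho^\circ=\tau^\circ$. Since $X$ is not free in ρ, it is not free in τ. So $\sigma^\circ=\tau^\circ$.
- If $\sigma=\rho_1\to\tau$, take $z:\rho_1$ not free in $P$. Then $Pz\in D(\tau)$. By induction, $x:\tau_1\to\dots\to\tau_{n+1}\to\rho_2$ with $N_i\in D(\tau_i)$, $z\in D(\tau_{n+1})$ and $\rho_2^\circ=\tau^\circ$. Induction applied to $z$ gives $\rho_1^\circ=\tau_{n+1}^\circ$. Take $\rho=\tau_{n+1}\to\rho_2$.

(2) Use induction on the size of $P$, then on the size of σ. If $P=xN_1\dots N_n$, use (1), induction and →-elimination. Otherwise $P=\lambda x.Q$, and σ is not a variable, by Lemma 5.

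- If $\sigma=\rho\to\tau$, rename $x$ so that $x:\rho$. Then $Q=_\beta Px\in D(\tau)$. Use induction and →-introduction.
- If $\sigma=\forall X\tau$, take $X$ fresh for $P$. Then $P\in D(\tau)$. Use induction and, unless the quantifier is vacuous, ∀-introduction. ∎

### 3.4 Proof of Theorem 2

**(a) ⇒ (c).** The family $D$ is admissible by Lemma 4. Each $D(X)\cap L$ is closed because $C\le\gamma$. Apply Lemma 3.

**(c) ⇒ (d).** This is Lemma 6(2).

**(d) ⇒ (a) when $L=\Lambda$.** This is ordinary soundness: if $\Gamma\vdash N:\tau$ and $x\theta\in|\Gamma(x)|_\nu$ for all declared $x$, then $N\theta\in|\tau|_\nu$. Use induction on the derivation.

- Variables and →-elimination are immediate, and →-introduction is (K).
- For ∀-introduction, the hypothesis on θ does not depend on $\nu(X)$.
- For ∀-elimination, $|\tau'|_\nu$ is closed and $|\tau[\tau'/X]|_\nu=|\tau|_{\nu[X\mapsto|\tau'|_\nu]}$.

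Thus $M\in\|\sigma^\circ\|^C=\|\sigma\|^C$.

**Condition (b).** Apply the three implications just proved to the operator γ. They show that (c) and (d) are both equivalent to $M\in\|\sigma\|^\gamma$. By Theorem 1, this is equivalent to (b).

**(d) ⇔ (d′) for γ = βη.** If (d′) holds, soundness puts $M'$, and hence $M$, in $\|\sigma\|^{\beta\eta}$. This gives (d).

Conversely, we claim that for any type τ and any context, a term $N$ having one of the types $\tau,\tau^\circ$ has an η-expansion $N'$ having the other. Use induction on τ. At a variable, take $N'=N$. At an arrow, take $N'=\lambda x.(Nx')'$ with $x$ new. At a quantifier, eliminate it (if present) at a new type variable, use induction, and introduce it (if required). ∎

Non-normal realizers need one more standard fact: a term has a β-normal form iff it has a βη-normal form [B, 15.1.5]. Let $W$ be the set of such terms.

**Corollary 7.** *Let $C\le\gamma$ be adequate on any $L$, and let σ be positive. Every $M\in\|\sigma\|^C$ has a γ-normal form $N$. If $M$ is closed, then $\vdash N:\sigma^\circ$, and $M$ is γ-dinatural and γ-invariant at σ.*

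*Proof.* The constant family $W$ is admissible; for (→), note that $P=_\eta\lambda x.Px$. By Lemma 3, $M\in W\cap D(\sigma)$, so $N$ exists and lies in $D(\sigma)$. If $M$ is closed, Lemma 6 gives $\vdash N:\sigma^\circ$. Soundness gives $M\in\|\sigma\|^\gamma$, and Theorem 1 applies. ∎

## 4. Why the printed statements must be corrected

Nothing in §3 depends on this section. Put
$$\omega=\lambda x.xx,\quad\Omega=\omega\omega,\quad\mathsf t=\lambda ab.a,\quad\mathsf f=\lambda ab.b,\quad\mathsf{Bool}=\forall Z(Z\to Z\to Z).$$

### 4.1 The equivalence theorem

**Example 8: weak dinaturality implies none of the other conditions.** At $\forall X.X$, both sides of the weak equation are β-equal to $M$. So every closed term is weakly dinatural at this proper positive type. But $\|\forall X.X\|^\gamma=\emptyset$.

Testing dinaturality at the *skeleton*, obtained by deleting all quantifiers, does not repair this. Adapting an example from [DJ], let
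$$\sigma=\big((\forall X(X\to(X\to Y)\to Y))\to Y\big)\to Y,\qquad M=\lambda k.\,k(\lambda xg.\,k(\lambda x'g'.\,gx')).$$
The term $M$ is typable at the skeleton, and hence dinatural there. If $M\in D(\sigma)$, Lemma 4 gives $gx'\in D(Y)$ with $g:X\to Y$, $x':X'$ and $X'\ne X$. Then $x'\in D(X)$, contrary to Lemma 5. So $M$ is not realizable, invariant or typable at σ. This also refutes the reduction to simple types in [P19, Theorem 2.23].

**Example 9: (b) and (d) need not imply (a) when $L\ne\Lambda$.** Let $L=W$ and let $C$ be β-closure. Conditions (K), (SU), (SA) and (SS) are immediate. For (R), let $C'(s)$ be the β-closure of $s\cup\{x\vec N:\vec N\in W\}$.

The normal term $M=\lambda hgx.h(gx)$ has type $(X\to X)\to(X\to X)\to X\to X$. If $\nu(X)=\emptyset$, then $|X\to X|_\nu=W$. But $M\,\omega\,(\lambda z.\omega)=_\beta\lambda x.\Omega\notin W$. So $M$ is not a realizer.

**Remark 10.** Under the printed hypotheses of Theorem 7.1, if $L$ is closed under subterms, then $L=\Lambda$. Indeed, $L$ contains the variables by (V), and it is closed under abstraction by (K) with $s=\emptyset$. Also (K) and (V) give $(\lambda z.y)(x_1x_2)\preceq y$. By (SS), $(\lambda z.y)(PQ)\in L$ for all $P,Q\in L$, so $PQ\in L$. In particular, no operator on the strongly normalizing terms meets those hypotheses.

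### 4.2 The invariance theorem

**Example 11: the hypothesis $C\le\beta\eta$ cannot be dropped, even at simple types.** Let ∅ and Λ be the only closed sets. This operator is adequate and satisfies (SU), (SA) and (SS). Types are evaluated by truth tables, so every term realizes Peirce's law $((X\to Y)\to X)\to X$.

Give $X$ the empty relation on $\Lambda\times\Lambda$, and give $Y$ the empty relation on $\emptyset\times\emptyset$. Then $|X\to Y|$ is empty, so $\langle X\to Y\rangle=\emptyset$ and $\langle(X\to Y)\to X\rangle=\Lambda\times\Lambda$. The relation at Peirce's law is therefore empty, and no term is invariant.

**Example 12: positivity cannot be dropped, even for $C=\beta$ or $\beta\eta$.** This also refutes [P19, Corollary 5.22(i)]. Let $\bot=\forall Z.Z$ and $\neg\tau=\tau\to\bot$. For a type variable $A$, put
$$\pi_1=\neg\neg X,\qquad\pi_2=X\to\neg Y,\qquad\pi_3=X\to\neg\neg Y,$$
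$$\kappa=\forall X\forall Y\big((\pi_1\to A)\to(\pi_2\to A)\to(\pi_3\to A)\to\mathsf{Bool}\big).$$
We claim that
$$M=\lambda nk.\,k\,n\,n\,n$$
realizes $\neg\neg A\to\kappa\to\mathsf{Bool}$ but is not invariant at this type.

Under any ν, exactly one $|\pi_j|_\nu$ is empty and the other two equal Λ. The empty one is $|\pi_1|$ if $\nu(X)$ is empty, $|\pi_2|$ if $\nu(X)$ and $\nu(Y)$ are both nonempty, and $|\pi_3|$ otherwise. By (1), the relation at any type ending in ⊥ is full.

*$M$ is not invariant.* Give $A$ the empty relation on $\Lambda\times\Lambda$. Then $(I,I)\in\langle\neg\neg A\rangle$.

Whatever relations $X$ and $Y$ receive, one of the three sets $|\pi_j|$ is nonempty under both $\nu_1$ and $\nu_2$. For this $j$, the relation $\langle\pi_j\rangle$ is nonempty, so $\langle\pi_j\to A\rangle=\emptyset$. Consider $k_1=\lambda abc.\mathsf t$ and $k_2=\lambda abc.\mathsf f$. These terms and their partial applications lie in the required unary interpretations, and there is no related triple of arguments. Hence $(k_1,k_2)\in\langle\kappa\rangle$.

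Invariance would give $(MIk_1,MIk_2)\in\langle\mathsf{Bool}\rangle$. Instantiating $Z$ with the relation $=_\gamma$ would then give $x=_\gamma y$ for distinct variables, which is false.

*$M$ is a realizer.* Let $n\in|\neg\neg A|_\nu$ and $k\in|\kappa|_\nu$. Then $\nu(A)$ has an element $a$. For $z$ not free in $a$, the term $c=\lambda z.a$ lies in every $|\pi_j\to A|$. For each $j$ we can interpret $X,Y$ so that $|\pi_j|$ is empty, and then $\Omega\in|\pi_j\to A|$. Therefore
$$k\,\Omega\,c\,c,\quad k\,c\,\Omega\,c,\quad k\,c\,c\,\Omega\ \in\ |\mathsf{Bool}|.$$
By Corollary 7, these three terms have β-normal forms. Write them as $P\theta_1,P\theta_2,P\theta_3$, where $P=kx_1x_2x_3$ with new variables $x_j$, and $x_j\theta_j=\Omega$.

We now use a sequentiality argument in the style of Berry (see [B, §14.4]). Recall that leftmost reduction reaches the β-normal form whenever one exists [B, 13.2.2]. Reduce $P$ leftmost for as long as there is a redex and no free $x_j$ occurs to the left of the leftmost redex. Each such step remains a leftmost step under each $\theta_i$. So the process stops, at some term $N$.

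Suppose $N$ contains a free occurrence of one of $x_1,x_2,x_3$. The leftmost such occurrence, say of $x_j$, then precedes every redex. The leftmost redex of $N\theta_j$ is the corresponding copy of Ω, so leftmost reduction of $P\theta_j$ loops. This is a contradiction.

Thus no $x_j$ is free in $N$, and
$$Mnk=_\beta knnn=_\beta N=_\beta k\,\Omega\,c\,c\in|\mathsf{Bool}|.$$

**Example 13: the failure does not depend on how relations are read.** Examples 11 and 12 use the requirement, made in [P19, 5.7 and 5.11], that related terms lie in the unary interpretations. Dropping that requirement does not save Theorem 5.21.

Let $C(s)$ be the set of terms that rewrite in zero or more steps to a member of $s$ by the following rules, applied to the whole term:
$$(\lambda x.P)Q\vec S\rhd P[Q/x]\vec S,\qquad\Omega(\lambda x.P)\vec S\rhd\mathsf t\vec S,\qquad\Omega(PQ)\vec S\rhd\mathsf f\vec S.$$
The rules include weak head reduction and are stable under substitution and under adding arguments. So $C$ is an adequate operator on Λ with (SU), (SA) and (SS).

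Let $U=\forall Z(Z\to Z)$. No variable $x$ realizes $U$, since $xy\notin C(\{y\})$. Hence Ω realizes $U\to\mathsf{Bool}$. On either reading, $(I,II)\in\langle U\rangle$. But the only variable reachable from $\Omega Ixy$ is $x$, and the only one reachable from $\Omega(II)xy$ is $y$. So the closed relation $C(\{x\})^2\cup C(\{y\})^2$ shows that $(\Omega I,\Omega(II))\notin\langle\mathsf{Bool}\rangle$.

**Scope.** I do not decide whether Theorem 1 extends to adequate operators $C\le\beta\eta$ with (SU), (SA) and (SS) on a set $L\ne\Lambda$. By Remark 10, such an $L$ is not closed under subterms. For these operators, Corollary 7 still gives the γ-invariance asserted by the equivalence theorem.
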